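# An elementary proof of the Cheung–Masur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Masur proved that every genus two translation surface which is not a Veech surface has uncountably many minimal directions that are not uniquely ergodic. We give a short proof based on Minkowski's theorem and a Euclidean algorithm. It uses neither Ratner's theorem, nor the classification of orbit closures, nor the theory of eigenforms.

## 1. Introduction

A translation surface $X$ is a *Veech surface* if its stabilizer $\Gamma$ in $G=\mathrm{SL}_2(\mathbb R)$ is a lattice. On such a surface every minimal direction is uniquely ergodic [Ve]. The converse fails in higher genus [SW1], but holds in genus two.

**Theorem** (Cheung–Masur [CM]). *Let $X\in\mathcal H(2)\cup\mathcal H(1,1)$ be a surface which is not Veech. Then there are uncountably many directions in which the flow on $X$ is minimal but not ergodic for area, and hence not uniquely ergodic.*

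**Previous work.** To my knowledge, the proof in [CM] is the only one covering all these surfaces. It builds a tree of splittings of $X$ into two slit tori, and relies on:

- Ratner's theorem, in a form due to McMullen [Mc1], for the inductive step (a significantly longer elementary argument for this step is mentioned but not given);
- McMullen's classification of orbit closures in genus two [Mc1], his characterizations of eigenforms and Teichmüller curves [Mc2], and the Gutkin–Judge theorem [GJ], to start the induction;
- the Masur–Smillie nonergodicity criterion [MS].

For certain surfaces, the non-uniquely ergodic directions are known to have Hausdorff dimension $1/2$. Examples are almost every surface in $\mathcal H(2)$ [AC] and the non-Veech eigenforms of nonsquare discriminant [WY].

**What is new.** The contribution is a proof that uses none of these results and treats both strata together. There are two main changes.

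1. When the two tori are not isogenous, we approximate invariant sets by *cylinders* instead of tori. The inductive step then needs only one Dehn twist to be available, where [CM] needs three, and Minkowski's theorem supplies it. Moreover, any non-isogenous splitting starts the induction.
2. When the induction cannot start, we show directly that $G/\Gamma$ has finite volume, using the same Euclidean algorithm.

Several ideas are borrowed, and are proved here in the form needed. Splittings, twists and Lemma 3(b) come from [Mc1, Mc2, CM]. Lemma 1 is a soft variant of the criterion in [MS]. Trees of triangles on hyperelliptic surfaces appear in [DU], following Ferenczi and Zamboni. The bound on Galois conjugates of cylinder areas appears in [GF], where it is combined with the theory of orbit closures. Deducing the lattice property from finiteness of triangles goes back to [Vo]; see also [SW2].

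**Notation and standard facts.** Write $|E|$ for area, $A=|X|$, and $v\times w=\det(v,w)$. Directions are unoriented. We use the following facts.

- **(F1)** The holonomy vectors of saddle connections form a $\Gamma$-invariant set with finitely many elements in each bounded region. The group $\Gamma$ is discrete. A direction with no saddle connection is minimal. See [MT].
- **(F2)** The hyperelliptic involution $\eta$ is an isometry of $X$ with derivative $-I$ and six fixed points. It fixes the zero in $\mathcal H(2)$ and exchanges the zeros in $\mathcal H(1,1)$.
- **(F3)** The Delaunay decomposition cuts $X$ along saddle connections into convex polygons inscribed in circles. It is preserved by isometries. If two triangular cells share an edge, their angles opposite that edge sum to less than $\pi$. See [MS, §4].
- **(F4)** (Minkowski [Ca, Appendix B].) Let $L\subset\mathbb R^2$ be a lattice and $\xi_1,\xi_2$ independent linear forms. If the parallelogram $\{|\xi_1|\le s,\ |\xi_2|<t\}$ has area $4\operatorname{covol}(L)$, it contains a nonzero point of $L$.

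## 2. A criterion for nonergodicity

Call $(\theta,E)$ an *invariant pair* if $E\subset X$ is measurable, $0<|E|<A$, and $E$ is invariant up to null sets under the flow $\phi^\theta$ in direction $\theta$.

**Lemma 1.** *Let $\mathcal F$ be a nonempty set of invariant pairs. Suppose that for each $(\theta,E)\in\mathcal F$ and $\varepsilon>0$ there is $(\theta',E')\in\mathcal F$ with*
$$0<\angle(\theta,\theta')<\varepsilon,\qquad |E\triangle E'|<\varepsilon .$$
*Then $X$ has uncountably many minimal nonergodic directions.*

*Proof.* Fix $(\theta_0,E_0)\in\mathcal F$ and put $\delta=\frac12\min(|E_0|,A-|E_0|)$. Let $D$ be the set of directions of pairs $(\theta,E)\in\mathcal F$ with $|E\triangle E_0|<\delta$. It is nonempty and has no isolated points, so $\overline D$ is uncountable. Only countably many directions are not minimal, so it suffices to show that each $\theta\in\overline D$ is nonergodic.

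Take such pairs $(\theta_n,E_n)$ with $\theta_n\to\theta$, and orient the directions compatibly. Along a subsequence, $1_{E_n}$ converges weakly in $L^2$ to a function $f$ with $0\le f\le1$. Then
$$\int_{E_0}(1-f)+\int_{X\setminus E_0}f=\lim|E_n\triangle E_0|\le\delta .$$
For constant $f$ the left side is at least $2\delta$, so $f$ is not constant.

For $\psi\in C(X)$ and $t\in\mathbb R$, we have $\psi\circ\phi_t^{\theta_n}\to\psi\circ\phi^\theta_t$ almost everywhere and boundedly, hence in $L^2$. Therefore
$$\int f\cdot(\psi\circ\phi^\theta_t)=\lim\int_{E_n}\psi\circ\phi_t^{\theta_n}=\lim\int_{E_n}\psi=\int f\psi .$$
So $f$ is $\phi^\theta$-invariant. ∎

## 3. Splittings and a Euclidean algorithm

Let $L_1,L_2\subset\mathbb R^2$ be lattices, and let $w\ne0$ satisfy $tw\notin L_1\cup L_2$ for $0<t<1$. Slit both tori $\mathbb R^2/L_i$ along the image of $[0,w]$ and reglue them crosswise. A presentation of $X$ in this form is a *splitting* $(L_1,L_2,w)$. Lemma 5 will show that splittings exist.

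The two pieces $T_i\subset X$ have areas $A_i=\operatorname{covol}(L_i)$ and are invariant in the direction of $w$. The ends of the slit give the zeros of $X$. We allow $w\in L_i$, in which case $T_i$ is a cylinder and $X\in\mathcal H(2)$. This cannot happen for both $i$, since two cylinders would form a torus.

A nonzero vector is *rational* in a lattice if it is parallel to a nonzero lattice vector, and *irrational* otherwise. A splitting is *isogenous* if $\lambda L_1\subset L_2$ for some real $\lambda>0$. Equivalently, $\mathbb QL_2$ is a real multiple of $\mathbb QL_1$. The two lattices then have the same rational vectors.

A primitive vector $v\in L_i$ is *admissible* if $0<v\times w\le A_i$. The closed geodesics of holonomy $v$ in $\mathbb R^2/L_i$ that cross the slit then do so once, and sweep out a parallelogram $R(v)$ with sides $v,w$. The rest of $T_i$ is a cylinder $C(v)$ of area $A_i-v\times w$, invariant in the direction of $v$. If this area is zero, we regard $C(v)$ as a circle.

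The sides of $R(v)$ join zeros. So if $\ell$ is the length of the shortest saddle connection on $X$, then
$$\sin\angle(v,w)\le (v\times w)/\ell^2. \tag{1}$$

A *frame* is a splitting together with admissible vectors $v_1\in L_1$ and $v_2\in L_2$. It cuts $X$ into a chain of four pieces
$$C_1\ -\ R_1\ -\ R_2\ -\ C_2,\qquad C_i=C(v_i),\quad R_i=R(v_i).$$
The parallelograms are glued to each other along their $w$-sides, forming an annulus. The two $v_i$-sides of $R_i$ are glued to the boundary circles of $C_i$. We have
$$L_i=\mathbb Zv_i+\mathbb Z(w+u_i), \tag{2}$$
where $u_i$ is the holonomy of a segment across $C_i$ from the end of the slit to its start. It is defined modulo $v_i$. Put
$$a_i=|R_i|=v_i\times w>0,\qquad c_i=|C_i|=v_i\times u_i\ge0,$$
so that $A_i=a_i+c_i$.

Conversely, any such chain is a frame: gluing the $w$-sides of $R_i$ to each other turns $R_i\cup C_i$ into the torus with lattice (2).

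**Lemma 2** (Twisting). *Given a frame and $k\in\mathbb Z$, put $w'=w+k(v_1+v_2)$. If $v_i\times w'>0$ for $i=1,2$, then $X$ has a frame with slit $w'$ and the same $v_i$, $u_i$, $C_i$.*

*Proof.* Unroll the annulus $R_1\cup R_2$ in the plane. It becomes the strip between a broken line $B$, with steps $\dots,v_1,v_2,v_1,v_2,\dots$, and its translate $B+w$. The deck translation is $v_1+v_2$, so $B+w=B+w'$. Since $v_i\times w'>0$, the segments with holonomy $w'$ starting at the vertices of $B$ also cut this strip into parallelograms. Their $v_i$-sides are attached to $C_i$ as before. ∎

**Lemma 3.** *Consider a splitting.*

*(a) If $w$ is irrational in $L_1$, there are admissible $v\in L_1$ with $v\times w$ arbitrarily small. If $w$ is rational in $L_1$, then $v\times w$ has a minimum over admissible $v\in L_1$, attained infinitely often. This minimum is less than $A_1$ unless $w\in L_1$.*

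*(b) If the splitting is not isogenous, at most two admissible $v\in L_1$ are rational in $L_2$.*

*Proof.* (a) In the first case the group $L_1\times w=\{z\times w:z\in L_1\}$ is dense in $\mathbb R$. Take a small positive value and divide $z$ by a positive integer to make it primitive. In the second case $w=te$, with $e$ primitive and $0<t\le1$. The least positive value is $tA_1$, attained by the infinitely many $v$ with $v\times e=A_1$.

(b) Distinct admissible vectors of $L_1$ are not parallel. Suppose three are rational in $L_2$. Their directions can be represented by $x,\ y,\ x+y$ for a basis $x,y$ of $\mathbb QL_1$, and also by $x',\ y',\ x'+y'$ for a basis $x',y'$ of $\mathbb QL_2$. This forces $x'=\lambda x$ and $y'=\lambda y$ with the same $\lambda$. ∎

Call a frame *parallel* if $v_1$ and $v_2$ are parallel.

**Lemma 4** (Euclidean algorithm). *Let $v_1\in L_1$ be admissible for a splitting $(L_1,L_2,w)$.*

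*(a) If $v_1$ is irrational in $L_2$, we can change the splitting to make $v_1\times w$ arbitrarily small, while $v_1\in L_1$ stays admissible, keeps the same cylinder, and stays irrational in $L_2$.*

*(b) If $v_1$ is rational in $L_2$, it is the first vector of a parallel frame of $X$.*

*Proof.* Put $a=v_1\times w$. The parallelogram
$$\{z:\ |z\times w|\le A_2,\ \ |v_1\times z|<a\}$$
has area $4A_2$, so by (F4) it contains a primitive $v_2\in L_2$. This vector is not parallel to $w$: otherwise $v_2=tw$ with $0<|t|<1$, contrary to the definition of a splitting. After a change of sign, $v_2$ is admissible.

Let $d=v_1\times v_2$, so $|d|<a$. If $d=0$, we have a parallel frame and stop. Otherwise let $n\ge1$ be the largest integer with $n|d|<a$, and put $w'=w-n\operatorname{sign}(d)(v_1+v_2)$. Then
$$v_2\times w'=v_2\times w+n|d|>0,$$
$$0<v_1\times w'=a-n|d|\le\min(|d|,\,a-|d|)\le a/2 .$$
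Apply Lemma 2 and repeat with the new splitting.

Each step preserves $v_1$ and $C(v_1)$, and at least halves $a$. By (2), it also preserves the group $\Lambda=v_1\times L_2\subset\mathbb R$, because it adds a multiple of the generator $v_1\times v_2$ to the generator $v_1\times(w+u_2)$.

The vector $v_1$ is irrational in $L_2$ exactly when $\Lambda$ has rank two. In that case $d$ is never zero, which gives (a). Otherwise $\Lambda$ is cyclic. Since $d\in\Lambda$ and $|d|<a$, the process must then stop, which gives (b). ∎

In a parallel frame, put
$$r=a_1+a_2,\qquad \mu=\frac{a_2}{a_1},\qquad \rho_i=\frac{u_i\times w}{a_i},\qquad m_i=\frac{r\,c_i}{a_i^2}.$$
Then
$$v_2=\mu v_1,\qquad u_i=\rho_iv_i+\frac{c_i}{a_i}\,w. \tag{3}$$
Lemma 2 applies for every $k\in\mathbb Z$ and preserves $a_1,a_2$. By (2), $w$ is rational in $L_i$ exactly when $\rho_i\in\mathbb Q$. Since $v_1+v_2=(r/a_i)v_i$, the $k$-th twist replaces $\rho_i$ by $\rho_i-km_i$. Thus
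$$\text{the $k$-th twisted slit is rational in its $i$-th lattice}\iff\rho_i-km_i\in\mathbb Q. \tag{4}$$

## 4. Finding splittings

Let $V(X)$ be the set of vectors that are admissible for some splitting of $X$. Clearly $V(gX)=gV(X)$ for $g\in G$. Reversing the slit shows that $V(X)=-V(X)$.

**Lemma 5.** *For almost every $g\in G$, the surface $gX$ contains a non-obtuse triangle whose sides are saddle connections, one of them with holonomy in $V(gX)$. In particular, $X$ has a splitting.*

*Proof.* A Delaunay cell of $gX$ with more than three sides gives four concyclic points $0,gz_1,gz_2,gz_3$, where the $z_j$ are pairwise non-parallel saddle connection vectors of $X$. Write $z_3=sz_1+tz_2$. Concyclicity means $|gz_3|^2=s|gz_1|^2+t|gz_2|^2$, which is a nontrivial polynomial condition on $g$ because $st\ne0$. There are countably many triples. So for almost every $g$, the Delaunay decomposition is an $\eta$-invariant triangulation.

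A triangle of largest circumradius in it is non-obtuse. Indeed, suppose it had an angle $\alpha>\pi/2$ opposite an edge $e$. The angle $\beta$ across $e$ would satisfy $\beta<\pi-\alpha$, giving a larger circumradius $|e|/(2\sin\beta)$.

It remains to show that in an $\eta$-invariant triangulation, *every* triangle has a side with admissible holonomy. If there are $n\in\{1,2\}$ zeros, there are $2n+4$ triangles and $3n+6$ edges. No triangle is $\eta$-invariant. By (F2), exactly $n+4$ edges are invariant, one through each fixed point that is not a zero.

Form the adjacency graph whose vertices are the $n+2$ pairs $\{\Delta,\eta\Delta\}$ of triangles and whose edges are the $n+1$ pairs $\{e,\eta e\}$ of non-invariant edges. It is connected, so it is a tree on three or four vertices. Across an invariant side of $\Delta$ lies $\eta\Delta$. Hence a vertex of degree two represents a parallelogram. A leaf represents a parallelogram with two opposite sides glued, that is, a cylinder.

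*If the tree is a path*, these pieces form the chain $C_1-R_1-R_2-C_2$ of a frame, with $C_2$ a circle when $n=1$. Every triangle has a side with holonomy $\pm v_1$ or $\pm v_2$.

*Otherwise the tree is a star*, with a cylinder attached to each side of a triangle $\Delta$. Choose a side $e$, with opposite vertex $p$, and unroll its cylinder as a strip along $e$. The rays from $p$ through the interior of $e$ meet the far side of the strip in an open interval longer than $|e|$. This interval contains a lift $q$ of a zero.

Retriangulate this cylinder by $\Delta'$ and $\eta\Delta'$, where $\Delta'$ has base $e$ and apex $q$. The quadrilateral $\Delta\cup\Delta'$ is strictly convex, so we may replace $e$ by $pq$, and $\eta e$ by $\eta(pq)$. Now every triangle has an invariant side, so the new tree is a path. The other two cylinders are still leaves, so their boundary holonomies are admissible.

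Varying $e$, we see that all three sides of $\Delta$ have admissible holonomy. Every triangle of the original triangulation has one of these sides or its image under $\eta$. ∎

## 5. Proof of the theorem

There are three cases. In the first two we verify the hypothesis of Lemma 1. In the third we show that $X$ is Veech.

### Case 1. Some splitting is not isogenous

Let $\mathcal F$ consist of the pairs $(\text{direction of }v,\ C(v))$, where, for some splitting, $v\in L_1$ is admissible, $v$ is irrational in $L_2$, and $|C(v)|>0$. Label a non-isogenous splitting so that $w\notin L_1$. Lemma 3 then shows that $\mathcal F\ne\emptyset$.

Take such a $v$ and $\varepsilon>0$. By Lemma 4(a) we may assume $v\times w<\varepsilon$. The splitting is not isogenous, since $v$ is rational in $L_1$ but not in $L_2$. By Lemma 3 there is an admissible $v'\in L_1$, different from $v$ and irrational in $L_2$, with $v'\times w\le v\times w$. Since $|C(v')|\ge|C(v)|$, it gives a member of $\mathcal F$.

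Each of the two cylinders fills $T_1$ up to area $\varepsilon$, so $|C(v)\triangle C(v')|<2\varepsilon$. Their directions are distinct, and by (1) both are within $O(\varepsilon)$ of the direction of $w$. Lemma 1 applies.

### Case 2. All splittings are isogenous, and some slit is irrational

Let $\mathcal F$ consist of the pairs $(\text{direction of }w,\ T_1)$ coming from splittings with $w$ irrational in $L_1$. Take such a splitting, with $\lambda L_1\subset L_2$, and let $0<\varepsilon<A_2/\lambda$.

By Lemma 3(a) there is an admissible $v_1\in L_1$ with $v_1\times w<\varepsilon$. The primitive vector $v_2\in L_2$ on the same ray satisfies $0<v_2\times w<\lambda\varepsilon<A_2$. So we have a parallel frame.

Since $\rho_1$ is irrational, so is at least one of $\rho_1\pm m_1$. By (4), one of the twists $w'=w\pm(v_1+v_2)$ gives a member of $\mathcal F$. Both $T_1$ and the new piece $T_1'$ consist of $C_1$ and a parallelogram of area $a_1<\varepsilon$. Hence $|T_1\triangle T_1'|<2\varepsilon$.

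The directions of $w$ and $w'$ are distinct, since $|w\times w'|=r>0$. By (1), both are within $O(\varepsilon)$ of the direction of $v_1$. Lemma 1 applies.

### Case 3. All splittings are isogenous, and all slits are rational

By Lemma 4(b), every element of $V(X)$ is the first vector of a parallel frame. In particular, parallel frames exist. Each of them satisfies
$$\rho_i\in\mathbb Q,\qquad m_i\in\mathbb Q_{\ge0},\qquad A_2/A_1=q\mu^2\ \text{ for some }q\in\mathbb Q_{>0}. \tag{5}$$
The first two assertions follow from (4) with $k=0,1$. For the third, isogeny and $v_2=\mu v_1$ give $\mathbb QL_2=\mu\,\mathbb QL_1$.

**Step 1: the periods may be taken to be algebraic integers.** Fix one parallel frame. From $A_i=a_i+c_i$ we get $rA_i/a_i^2=m_i+r/a_i$. So the last equation in (5) reads
$$m_2+1+\mu^{-1}=q\,(m_1+1+\mu).$$
Thus $K=\mathbb Q(\mu)$ is $\mathbb Q$ or a real quadratic field. Let $\mathcal O$ be its ring of integers.

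Since $c_i/a_i=m_ia_i/r\in K$, equation (3) shows that $v_2,u_1,u_2$ have coordinates in $K$ in the basis $v_1,w$. Applying an element of $\mathrm{GL}_2^+(\mathbb R)$ to $X$ affects neither the hypothesis of Case 3 nor the Veech property. So we may assume that these five vectors lie in $\mathcal O^2$.

Every path between zeros has holonomy in $L_1+L_2+\mathbb Zw\subset\mathcal O^2$. Hence the vectors $w,v_i,u_i$ of *every* frame lie in $\mathcal O^2$.

**Step 2: there are finitely many parallel frames up to $\Gamma$.** In any parallel frame, the numbers $a_i$, $c_i$ and $\rho_ia_i$ are cross products of these vectors, so they lie in $\mathcal O$. By (5), the ratios
$$c_i/r=m_i\,(a_i/r)^2,\qquad A_2/A_1=q\,(a_2/a_1)^2$$
are nonnegative under every embedding $\sigma:K\to\mathbb R$. So in each of the sums
$$\sigma(A)=\sigma(r)+\sigma(c_1)+\sigma(c_2),\qquad \sigma(A)=\sigma(A_1)+\sigma(A_2),$$
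the nonzero terms have the same sign. It follows that $|\sigma(c_i)|$ and $|\sigma(A_i)|$ are at most $|\sigma(A)|$.

Only finitely many elements of $\mathcal O$ satisfy these bounds for all $\sigma$. Thus $c_i$, $A_i$ and $a_i=A_i-c_i$ take finitely many values.

Choose an integer $N>0$ divisible in $\mathcal O$ by all values of $a_i$. Then $N\rho_i\in\mathcal O\cap\mathbb Q=\mathbb Z$. Changing $u_i$ by a multiple of $v_i$, we may assume $0\le\rho_i<1$. The data $(a_i,c_i,\rho_i)_{i=1,2}$ now take finitely many values.

If two parallel frames have the same data, let $\gamma\in G$ carry the pair $(v_1,w)$ of one to that of the other. By (3) and (2), it carries one splitting to the other. Both present $X$, so $\gamma\in\Gamma$.

Consequently $V(X)$ is a finite union of $\Gamma$-orbits. Also, each $v\in V(X)$ is fixed by some $\gamma\ne I$ in $\Gamma$. Indeed, twisting gives infinitely many parallel frames with first vector $v$ and distinct slit vectors, and two of them have the same data.

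**Step 3: $\Gamma$ is a lattice.** Let $P$ be the set of pairs $(v,z)$ such that $v\in V(X)$, $z$ is a saddle connection vector, and $0<|v\times z|\le2A$.

We claim that $P/\Gamma$ is finite. By Step 2 we may fix $v$, together with $\gamma\ne I$ in $\Gamma$ fixing it. There is $t\ne0$ such that
$$\gamma^kz=z+kt\,(v\times z)\,v\qquad(k\in\mathbb Z,\ z\in\mathbb R^2).$$
For $(v,z)\in P$, the component of $z$ perpendicular to $v$ has length at most $2A/|v|$. A suitable power of $\gamma$ makes the parallel component have length at most $2A|t||v|$. By (F1), only finitely many $z$ satisfy both bounds, which proves the claim.

For $(v,z)\in P$, let $\Omega(v,z)$ be the set of $g\in G$ for which the triangle $0,gv,gz$ is non-obtuse. The complex ratio $\tau=gz/gv$ identifies $\mathrm{SO}(2)\backslash G$ with a hyperbolic half-plane. Under this map, $\Omega(v,z)$ is the preimage of the ideal triangle
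$$0\le\operatorname{Re}\tau\le1,\qquad|\tau-\tfrac12|\ge\tfrac12 .$$
So $\Omega(v,z)$ has finite Haar measure.

By Lemma 5, these sets cover almost all of $G$. Since $\Omega(\gamma v,\gamma z)=\Omega(v,z)\gamma^{-1}$ and $P/\Gamma$ is finite, finitely many of them cover almost all of $G/\Gamma$. Hence $\Gamma$ is a lattice.

A surface which is not Veech therefore falls under Case 1 or Case 2, and the theorem follows. ∎
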